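\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defeq}{\triangleq}
\newcommand{\coerce}{\mathtt{coerce}}
\newcommand{\fst}{\mathtt{fst}}
\newcommand{\refl}{\mathtt{refl}}
\newcommand{\id}{\mathit{id}}
\newcommand{\idtoeqv}{\mathit{idtoeqv}}
\newcommand{\isContr}{\mathit{isContr}}
\newcommand{\isEquiv}{\mathit{isEquiv}}
\newcommand{\sing}{\mathit{sing}}
\newcommand{\fib}{\mathit{fib}}
\newcommand{\ua}{\mathit{ua}}
\newcommand{\UA}{\mathit{UA}}
\newcommand{\axunit}{\mathit{unit}}
\newcommand{\axflip}{\mathit{flip}}

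\title{A Short Proof of the Orton--Pitts Decomposition of Univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Orton and Pitts showed that, given function extensionality, univalence
is equivalent to five elementary axioms: three equalities between types
and two computation rules. Their proof turns an equivalence into an
equality of types and then calculates the coercion along that equality.
We give a proof in which this calculation is not needed. A single chain
of four equalities, in a slice of the universe, shows that any two
equivalences with the same codomain are equal. The chain uses only one
of the computation rules, so four of the five axioms already imply
univalence.
\end{abstract}

\section{Introduction}\label{sec:int}

In intensional type theory two types can be equal in several ways, and
each equality determines a coercion from one type to the other.
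Voevodsky's univalence axiom \cite[Section 2.10]{HoTT} says that every
equivalence arises from an equality in exactly one way. To establish it
one must therefore produce equalities between types, and also keep
control of their coercions.

Orton and Pitts \cite{OP} reduced this task to a few special cases.
Their main theorem \cite[Theorem 4.3 and Corollary 4.4]{OP} is that,
under function extensionality, univalence is logically equivalent to
the five axioms in Table~\ref{table:axioms} below. They derive
univalence in three stages. First they turn an equivalence $f : A \to B$
into an equality $A = B$, by a chain of five steps through the graph of
$f$. Then they go through the chain again, following an element of $A$,
to show that its coercion is $f$. Finally they use a general lemma on
identity types. The middle stage depends on how coercion behaves along a
concatenation, along an inverse, and along an equality of $\Sigma$-types
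induced by an equality of families. The first of these facts is their
Lemma 4.2, and the other two are implicit in their calculation.

The proof given here eliminates the middle stage. We form the chain in
the \emph{slice} $\sum_{X : U}(X \to B)$, so that each type carries its
map to $B$ along with it. The two steps that replace a family of types
then need no verification: each applies a function to both sides of an
equation. Moreover, we do not have to arrive at the identity map of $B$.
Univalence amounts to all equivalences into $B$ being equal, so any
endpoint that is independent of $A$ and $f$ will do. The chain can
therefore stop one step early. It also avoids axiom~(4) altogether,
which strengthens the theorem. We have not found this redundancy noted
elsewhere.

The ingredients have the following sources. The passage through the
graph, using axioms (1)--(3), is that of Orton and Pitts
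\cite[Theorem 4.1]{OP}. Identifying a map with the projection from the
sum of its fibres is familiar from the object classifier
\cite[Section 4.8]{HoTT}, where it is a consequence of univalence.
Expressing univalence by the contractibility of $\sum_{A:U} A \simeq B$
is standard; Cohen, Coquand, Huber and M\"ortberg
\cite[Section 7.2]{CCHM} use this form and credit it to Escard\'o. A
different decomposition, into function extensionality and categorical
univalence, is studied by Cavallo and H\"ofer \cite{CH} and plays no
part here.

Sections~\ref{sec:prelim} and~\ref{sec:univ} fix notation and collect
known material. Section~\ref{sec:axi} contains the new proof, and
Section~\ref{sec:app} draws a consequence for naive univalence. No
result of \cite{OP} is assumed.

\section{Preliminaries}\label{sec:prelim}

Our setting is that of \cite{OP}: intensional Martin-L\"of type theory
with $\Sigma$-, $\Pi$- and identity types, a unit type $1$ with element
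$*$, and cumulative universes. Function extensionality is assumed at all
levels, so pointwise equal functions are equal. We fix an arbitrary
universe $U$ of the hierarchy. Identity types are written $x = y$, the
inverse of $p : x = y$ is $p^{-1}$, definitional equality is $\equiv$,
and definitions are made with $\defeq$.

\begin{definition}[Contractible types and propositions]
A type $A$ is \emph{contractible} when we have an element of
$\isContr(A) \defeq \sum_{a_0 : A}\prod_{a : A}(a_0 = a)$. It is a
\emph{mere proposition} when any two of its elements are equal.
\end{definition}

\begin{definition}[Singletons, fibres and equivalences]
For $f : A \to B$ and $b : B$ put
\[
  \sing(b) \defeq \sum_{y : B}(b = y), \qquad
  \fib_f(b) \defeq \sum_{a : A}(f\,a = b), \qquad
  \isEquiv(f) \defeq \prod_{b : B}\isContr(\fib_f(b)).
\]
The type of \emph{equivalences} is
$A \simeq B \defeq \sum_{f : A \to B}\isEquiv(f)$.
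\end{definition}

We use the following textbook facts, none of which depends on
univalence.
\begin{enumerate}[label=(F\arabic*)]
\item Singletons are contractible \cite[Lemma 3.11.8]{HoTT}.
\item A map is an equivalence iff it has a two-sided inverse up to
  pointwise equality \cite[Sections 4.2 and 4.4]{HoTT}. In particular,
  identity maps, composites of equivalences, and the map
  $a \mapsto (a,*)$ from $A$ to $\sum_{a:A}1$ are equivalences.
\item The type $\isEquiv(f)$ is a mere proposition. In the sum of a
  family of mere propositions, pairs with equal first components are
  equal \cite[Lemmas 4.4.4 and 3.5.1]{HoTT}.
\item The identity types of a mere proposition are contractible, and a
  retract of a contractible type is contractible
  \cite[Lemmas 3.11.10 and 3.11.7]{HoTT}.
\end{enumerate}

\section{Voevodsky's Univalence Axiom}\label{sec:univ}

This section states the two forms of univalence that occur in the main
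theorem, followed by the criterion through which we shall prove it.

\begin{definition}[Univalence]
For $A, B : U$, path induction defines
$\idtoeqv : (A = B) \to (A \simeq B)$, with $\idtoeqv(\refl)$ the
identity equivalence. The underlying map of $\idtoeqv(p)$ is written
$\coerce\;p : A \to B$. The universe $U$ is \emph{univalent} if
$\idtoeqv$ is an equivalence for all $A, B : U$.
\end{definition}

\begin{definition}[Naive univalence]
\emph{Naive univalence}, and the \emph{computation rule} for a witness
$\ua$ of it, are the types
\[
  \UA \defeq \prod_{A,B : U}(A \simeq B) \to (A = B), \qquad
  \UA\beta(\ua) \defeq \prod_{A,B : U}\;\prod_{f : A \to B}\;
  \prod_{e : \isEquiv(f)} \coerce\,(\ua(f,e)) = f.
\]
\end{definition}

The next lemma is well known; see \cite{Escardo} and
\cite[Theorem 17.1.1]{Rijke} for versions with the domain fixed. We
prove it to keep the argument self-contained.

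\begin{lemma}\label{lem:criterion}
If $\sum_{A : U} A \simeq B$ is a mere proposition for every $B : U$,
then $U$ is univalent.
\end{lemma}
\begin{proof}
Fix $B$ and let $w_0 \defeq (B,\idtoeqv(\refl))$. For $A : U$ and
$e : A \simeq B$ define
\[
  r : \big((A,e) = w_0\big) \to \sum_{p : A = B}(\idtoeqv(p) = e)
\]
by path induction based at $w_0$, with $r(\refl) \defeq (\refl,\refl)$.
For each $(p,t)$ in the codomain we can construct $q$ with
$r(q) = (p,t)$: by path induction on $t$ and then on $p$, it suffices to
treat $(\refl,\refl)$, where we take $q \defeq \refl$. So the fibre of
$\idtoeqv$ at $e$ is a retract of $(A,e) = w_0$, and is contractible by
(F4).
\end{proof}

\section{A smaller set of axioms}\label{sec:axi}

Table~\ref{table:axioms} lists the axioms of Orton and Pitts with their
original names and numbers. We shall derive univalence from (1), (2),
(3) and (5).

\begin{table}[!htbp]
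\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cll|}
\hline
 & Axiom & Type\\
\hline
(1) & $\axunit$ & $A = \sum_{a:A} 1$\\
(2) & $\axflip$ &
  $\sum_{a:A}\sum_{b:B} C\,a\,b = \sum_{b:B}\sum_{a:A} C\,a\,b$\\
(3) & $\mathit{contract}$ & $\isContr(A) \to (A = 1)$\\
(4) & $\axunit\beta$ & $\coerce\;\axunit\;a = (a,*)$\\
(5) & $\axflip\beta$ & $\coerce\;\axflip\;(a,b,c) = (b,a,c)$\\
\hline
\end{tabular}
\caption{The axioms, universally quantified over $A, B : U$,
$C : A \to B \to U$, $a : A$, $b : B$ and $c : C\,a\,b$ as appropriate.}
\label{table:axioms}
\end{table}

\begin{definition}[Slices]
The \emph{slice} of $U$ over $B : U$ is the type
$U/B \defeq \sum_{X : U}(X \to B)$.
\end{definition}

\begin{lemma}\label{lem:slice}
Let $(X,h), (Y,k) : U/B$ and $p : X = Y$. If $k(\coerce\;p\;x) = h\,x$
for all $x : X$, then $(X,h) = (Y,k)$.
\end{lemma}
\begin{proof}
By path induction assume $p \equiv \refl$. Then $h = k$ by function
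extensionality.
\end{proof}

\begin{theorem}\label{thm:chain}
Assume axioms (1), (2), (3) and (5). For all $A, B : U$ and every
equivalence $f : A \to B$, we have $(A,f) = (\sum_{b:B}1,\ \fst)$ in
$U/B$.
\end{theorem}
\begin{proof}
Define $g : A \to B$ by $g\,a \defeq f(\coerce\;\axunit^{-1}\;(a,*))$.
As a composite of three equivalences, $g$ is an equivalence. In $U/B$ we
have
\begin{align*}
(A,\ f)
 &= \big(\textstyle\sum_{a:A} 1,\ g \circ \fst\big)
   && \text{by (1)}\\
 &= \big(\textstyle\sum_{a:A} \sing(g\,a),\ g \circ \fst\big)
   && \text{by (3)}\\
 &= \big(\textstyle\sum_{b:B} \fib_g(b),\ \fst\big)
   && \text{by (2) and (5)}\\
 &= \big(\textstyle\sum_{b:B} 1,\ \fst\big)
   && \text{by (3).}
\end{align*}
The first step is Lemma~\ref{lem:slice} for $\axunit^{-1}$, read from
right to left. Its hypothesis need only be checked on pairs $(a,*)$,
where it is the definition of $g$.

The third step is Lemma~\ref{lem:slice} for $\axflip$, with
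$C\,a\,b \defeq (g\,a = b)$. Its hypothesis holds because
$\fst(\coerce\;\axflip\;(a,b,c)) = b = g\,a$, by (5) and $c^{-1}$.

For the second and fourth steps, the types $\sing(g\,a)$ and $\fib_g(b)$
are contractible. By (3) and function extensionality, each of the two
families therefore equals the constant family $1$. To these two
equalities apply, respectively, the functions
\[
  P \mapsto \big({\textstyle\sum_{a:A}} P\,a,\ g \circ \fst\big)
  \qquad\text{and}\qquad
  Q \mapsto \big({\textstyle\sum_{b:B}} Q\,b,\ \fst\big),
\]
of types $(A \to U) \to U/B$ and $(B \to U) \to U/B$.
\end{proof}

The main theorem now follows from one cycle of implications.

\begin{theorem}\label{thm:main}
The following are logically equivalent.
\begin{enumerate}[(a)]
\item The universe $U$ is univalent.
\item The type $\sum_{\ua : \UA}\UA\beta(\ua)$ has an element.
\item Axioms (1)--(5) hold for $U$.
\item Axioms (1), (2), (3) and (5) hold for $U$.
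\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $(p,t)$ be the centre of the fibre of
$\idtoeqv$ at $(f,e)$, and put $\ua(f,e) \defeq p$. Applying $\fst$ to
$t$ gives $\coerce\;p = f$.

(b)$\Rightarrow$(c). Consider the maps $a \mapsto (a,*)$,
$(a,b,c) \mapsto (b,a,c)$ and, for contractible $A$, the map $A \to 1$.
Their inverses are $\fst$, the opposite swap, and the map picking out
the centre of $A$. So they are equivalences, and $\ua$ turns them into
(1), (2) and (3). Evaluating the computation rule for the first two at a
point gives (4) and (5).

(c)$\Rightarrow$(d). Discard (4).

(d)$\Rightarrow$(a). By Theorem~\ref{thm:chain}, any two equivalences
into $B$ are equal as elements of $U/B$, since both equal
$(\sum_{b:B}1,\ \fst)$. By (F3) they are equal in
$\sum_{(A,f) : U/B}\isEquiv(f)$, and hence, rebracketing, in
$\sum_{A:U} A \simeq B$. Now apply Lemma~\ref{lem:criterion}.
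\end{proof}

Here (b)$\Leftrightarrow$(c) is \cite[Theorem 4.3]{OP} and
(a)$\Leftrightarrow$(c) is \cite[Corollary 4.4]{OP}. The cycle also
yields (a)$\Leftrightarrow$(b), an observation of Licata \cite{Licata}
that is proved separately as \cite[Theorem 3.5]{OP}.

It may be helpful to see why (4) could be dropped. Its only effect on
the proof of Theorem~\ref{thm:chain} would be to tell us that $g = f$.
This information is never needed, because the last step forgets $g$.
Accordingly, (d)$\Rightarrow$(c) does not assert that the given term
$\axunit$ satisfies (4). It supplies a possibly different term that
does.

\section{An application to naive univalence}\label{sec:app}

Orton and Pitts ask whether naive univalence implies univalence. They
reduce the question to whether $\axunit$ and $\axflip$ can both be
chosen to satisfy their computation rules \cite[Section 6]{OP}. We do
not address the question itself, but the proof above shows that only
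$\axflip$ matters, and only the first component of its rule.

\begin{corollary}
Assume naive univalence for $U$. Then $U$ is univalent iff there is a
term $\axflip$ of type (2) such that
$\fst(\coerce\;\axflip\;(a,b,c)) = b$ for all $A$, $B$, $C$, $a$, $b$
and $c$.
\end{corollary}
\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}. Conversely, naive
univalence gives (1) and (3) as in the proof of (b)$\Rightarrow$(c). The
proof of Theorem~\ref{thm:chain} uses (5) only through the stated
equation, so the argument for (d)$\Rightarrow$(a) applies unchanged.
\end{proof}

\end{document}
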